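# Spectral gaps and regularity of Hill potentials: a short proof by Riesz projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pöschel's theorem that the weighted Sobolev regularity of a complex Hill potential is characterized by the decay of its gap lengths and alternate gap lengths. The proof uses no Lyapunov–Schmidt reduction, no implicit equation for the eigenvalues, and no fixed point or inverse function theorem. It also removes the monotonicity assumptions on the weight.

## 1. The theorem

Put $e_m(x)=e^{i\pi mx}$, and write 1-periodic functions as $h=\sum_k h_ke_{2k}$. For a complex potential $q\in L^2(\mathbb R/\mathbb Z)$, let
$$L=-\frac{d^2}{dx^2}+q$$
act in $L^2(\mathbb R/2\mathbb Z)$ with domain $H^2$. The $L^2$ norm $\|\cdot\|$ is normalized by $\|e_m\|=1$. The spectrum of $L$ consists of the periodic and antiperiodic eigenvalues on $[0,1]$. List them with algebraic multiplicity, ordered by real and then imaginary part, as $\lambda_0,\lambda_1^-,\lambda_1^+,\lambda_2^-,\dots$, and set
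$$\gamma_n=\lambda_n^+-\lambda_n^-,\qquad \tau_n=\tfrac12(\lambda_n^++\lambda_n^-).$$

A *weight* is an even function $w:\mathbb Z\to[1,\infty)$ with $w_{n+m}\le w_nw_m$. Put
$$\|q\|_w^2=\sum_k w_k^2|q_k|^2,\qquad \mathcal H^w=\{q:\|q\|_w<\infty\},\qquad T_Nq=\sum_{|k|\ge N}q_ke_{2k}.$$
By Fekete's lemma, $w$ has a growth rate
$$\chi(w)=\lim_{n\to\infty}\frac{\log w_n}{n}=\inf_{n\ge1}\frac{\log w_n}{n}.$$

Following [P], we call functionals $\delta_n(q)$ *alternate gap lengths* if there are real numbers $\xi_n$ with the following property. On each ball $B$ of $L^2$ potentials, for all large $n$, the functional $\delta_n$ is continuously differentiable and satisfies:

- **(A1)** $\delta_n(q)=0$ whenever $\lambda_n^+=\lambda_n^-$ has geometric multiplicity 2.
- **(A2)** $\bigl|d_q\delta_n(h)-\int_0^1h(x)\cos2\pi n(x+\xi_n)\,dx\bigr|\le C_B\|h\|/n$.

The model example is $\delta_n=\mu_n-\tau_n$, where $\mu_n$ is the $n$-th Dirichlet eigenvalue.

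**Theorem.** *Let $w$ be a weight, let $q\in L^2$, and let $\delta_n$ be alternate gap lengths.*

**(a)** *If $q\in\mathcal H^w$, then for every positive integer $N\ge4\|q\|_w$,*
$$\sum_{n\ge N}w_n^2|\gamma_n|^2\le 9\|T_Nq\|_w^2+\frac{144}{N}\|q\|_w^4,$$
*and for all sufficiently large $N$,*
$$\sum_{n\ge N}w_n^2|\delta_n|^2\le 4\|T_Nq\|_w^2+\frac{64}{N}\|q\|_w^4 .$$

**(b)** *Suppose that $\sum w_n^2(|\gamma_n|+|\delta_n|)^2<\infty$, or that $q$ is real and $\sum w_n^2\gamma_n^2<\infty$. If $\chi(w)=0$, then $q\in\mathcal H^w$. If $\chi(w)>0$, then $q$ is analytic.*

*In particular, if $\chi(w)=0$, then $q\in\mathcal H^w$ if and only if $\sum w_n^2(|\gamma_n|+|\delta_n|)^2<\infty$.*

### Previous results

For real potentials, the smooth, Sobolev and analytic cases go back to Hochstadt [H], Marchenko–Ostrovskii [MO] and Trubowitz [T]. Sansuc and Tkachenko [ST] treated complex Sobolev potentials by adding the Dirichlet spectrum. Kappeler and Mityagin [KM] proved the forward implication for all weights. Djakov and Mityagin [DM1, DM2, DM3] proved converses under further conditions on the weight. They later treated $H^{-1}$ potentials [DM4], which we do not consider.

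Pöschel [P, Theorems 1, 3, 4, 5] proved the Theorem with constants 576 and 256 in place of 144 and 64. In the case $\chi(w)=0$ of (b), he assumed that $w$ is *strictly subexponential*: $w_n$ is nondecreasing for $n\ge0$, and $(\log w_n)/n$ decreases to 0 from some $n_0$ on. The main theorem of [DM4] also assumes that this quotient is monotone. For real potentials, Mikhailets and Molyboga [MM] allow nonmonotone sequences lying between $n^s$ and $n^{s+1}$.

Every strictly subexponential sequence is covered by our Theorem, even if it is not assumed submultiplicative. Indeed, $w'_n=w_{\max(|n|,n_0)}$ differs from $w$ in finitely many places. It is nondecreasing in $|n|$, and $(\log w'_n)/n$ is nonincreasing on $n\ge1$, so it is a weight with $\chi=0$.

### What is new

The simplest earlier proof I know is Pöschel's. Like those of Kappeler–Mityagin and Djakov–Mityagin (see the overview in [DM5, §1]), it starts from a Lyapunov–Schmidt reduction to a $2\times2$ matrix depending nonlinearly on the eigenvalue. We work instead with two matrix elements $p_{\pm n}$ of $(L-\tau_n)P$, where $P$ is the Riesz projection for $\lambda_n^\pm$.

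| Task | In [P] | Here |
|---|---|---|
| Define adapted Fourier coefficients | Reduction, then a fixed point problem for the spectral parameter | A formula, (4) |
| Compare them with $\gamma_n$ | Two root localization lemmas, by degree theory and Cauchy estimates | Eigenvalues of a constant $2\times2$ matrix |
| Recover the regularity of $q$ | An analytic diffeomorphism of the weighted spaces | An induction on bounded weights |
| Compare them with $\delta_n$ | The inverse of that diffeomorphism | An explicit formula that closes one gap |

To my knowledge, part (b) under the sole condition $\chi(w)=0$ is also new. This condition is necessary for the equivalence, as §6 shows. That section also recovers the two remaining theorems of [P].

Several ingredients are borrowed. Weighted norms centred at the frequencies $\pm n$ come from [KM, P]. Riesz subspaces were used in [KM, DM2], alongside the reduction, to locate Dirichlet eigenvalues. Flattening the weight at low frequencies and evaluating $\delta_n$ against a potential with a closed gap are ideas of [P]; we implement both differently. Truncating a weight is the familiar device from Agmon-type decay estimates. Lemma 5 is an instance of the classical reduction of a second order equation to normal form.

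From spectral theory we need only the basic properties of Riesz projections [K]. The rank of such a projection is the total algebraic multiplicity enclosed by its contour, and the rank is constant in a norm-continuous family of projections.

## 2. The perturbation estimate

We assume $w_0=1$. Lowering $w_0$ to 1 preserves the weight property and only strengthens the assertions. For 1-periodic $h$ put $|h|_w=\sum_kw_k|h_k|$. Then $\|h\|_\infty\le|h|_w$ and $\|h\|_w\le |h|_w$. Submultiplicativity and Young's inequality give
$$\|qh\|_w\le\|q\|_w\,|h|_w. \tag{1}$$

**Lemma 1.** *Let $n\ge1$ and $n\ge4\|q\|$. The eigenvalues in the disc $|\lambda-\pi^2n^2|\le4n$ are exactly $\lambda_n^\pm$, and $|\lambda_n^\pm-\pi^2n^2|\le2\|q\|$. Let $P$ be their Riesz projection. For $m=\pm n$ we have $Pe_m=e_m(1+u)$, where $u$ is 1-periodic and*
$$|u|_w\le\frac{4\|q\|_w}{7n}\le\frac17$$
*for every weight $w$ with $4\|q\|_w\le n$.*

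*Proof.* Write $\lambda=\pi^2n^2+z$. The free resolvent $R$ multiplies $e_m$ by $(\lambda-\pi^2m^2)^{-1}$. Put $\rho^2=\sum_{m\in\mathbb Z}|\lambda-\pi^2m^2|^{-2}$. By Cauchy–Schwarz, $\|Rh\|_\infty\le\rho\|h\|$, so $\|qR\|\le\rho\|q\|$. Hence, if $\rho\|q\|<1$, then $\lambda$ is not an eigenvalue and
$$(\lambda-L)^{-1}=\sum_{j\ge0}(Rq)^jR. \tag{2}$$

Suppose $|\operatorname{Re}z|\le4n$. For $|m|\ne n$ we have $|m^2-n^2|\ge n$, and so $|\lambda-\pi^2m^2|\ge(\pi^2-4)|m^2-n^2|$. Also
$$\sum_{|m|\ne n}\frac1{(m^2-n^2)^2}=\frac1{4n^2}\sum_{|m|\ne n}\Bigl(\frac1{m-n}-\frac1{m+n}\Bigr)^2\le\frac{\pi^2}{3n^2}.$$
Since $\pi^2/(3(\pi^2-4)^2)<1/8$, we obtain
$$\rho^2\le\frac2{|z|^2}+\frac1{8n^2}\qquad(|\operatorname{Re}z|\le4n). \tag{3}$$
Thus every eigenvalue in this strip has $|z|\le2\|q\|\le n/2$. The eigenvalues to the left of the strip lie in a bounded set, because $\rho\to0$ as $\lambda\to\infty$ there. Both statements hold uniformly for the potentials $tq$, $0\le t\le1$. So the eigenvalue counts are those at $t=0$, namely $2n-1$ to the left of the strip and two inside it. These two are therefore $\lambda_n^\pm$.

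Now let $|z|=4n$, so that $\rho\le1/(2n)$ by (3). For $m=\pm n$, define $Sh=e_{-m}R(e_mqh)$ on 1-periodic functions. By Cauchy–Schwarz and (1),
$$|Sh|_w\le\rho\|qh\|_w\le\theta|h|_w,\qquad\theta=\frac{\|q\|_w}{2n}\le\frac18 .$$
Since $Re_m=e_m/z$, formula (2) gives
$$Pe_m=\frac{e_m}{2\pi i}\oint_{|z|=4n}\sum_{j\ge0}S^j1\,\frac{dz}z=e_m(1+u),\qquad |u|_w\le\frac\theta{1-\theta}\le\frac87\theta.\qquad\square$$

We use the *bilinear* form $(y_1,y_2)=\frac12\int_0^2y_1y_2\,dx$. The operator $L$ is symmetric for this form, and hence so are its resolvent and $P$. For $n$ as in Lemma 1, define
$$K=(L-\tau_n)P,\qquad p_n=(Ke_{-n},e_{-n}),\qquad p_{-n}=(Ke_n,e_n), \tag{4}$$
and put $\sigma_n=|p_n|+|p_{-n}|$. These numbers do not depend on any weight.

**Lemma 2.** *For every weight $w$ with $4\|q\|_w\le n$,*
$$w_n|p_{\pm n}-q_{\pm n}|\le\frac{2\|q\|_w^2}{n}.$$

*Proof.* Let $\kappa=\pi^2n^2-\tau_n$, so $|\kappa|\le2\|q\|$. Write $Pe_{-n}=e_{-n}(1+u)$. Integrating by parts twice gives
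$$p_n=\bigl((q+\kappa)e_{-n}(1+u),\,e_{-n}\bigr)=q_n+\bigl((q+\kappa)u\bigr)_n .$$
By (1) and Lemma 1, $w_n|p_n-q_n|\le3\|q\|_w|u|_w\le\frac{12}{7n}\|q\|_w^2$. The proof for $p_{-n}$ is the same. $\square$

Using $(x_1+\dots+x_4)^2\le4\sum x_i^2$ and $\sum_{n\ge N}n^{-2}\le2/N$, we deduce
$$\sum_{n\ge N}w_n^2\sigma_n^2\le4\|T_Nq\|_w^2+\frac{64}N\|q\|_w^4\qquad(N\ge4\|q\|_w). \tag{5}$$

## 3. Recovering the regularity

**Lemma 3.** *Let $q\in L^2$ and $\sum w_n^2\sigma_n^2<\infty$. If $\chi(w)=0$, then $q\in\mathcal H^w$. If $\chi(w)>0$, then $q$ is analytic.*

*Proof.* Put $A=2\|q\|+1$, and choose $N\ge8A$ so large that
$$\sum_{|n|\ge N}\Bigl(w_n|p_n|+\frac{8A^2}{|n|}\Bigr)^2\le1 .$$
Put $\varepsilon=(\log2)/N$ and
$$v_n=\inf_{k\in\mathbb Z}w_ke^{\varepsilon|n-k|},\qquad v^{(j)}_n=\min(v_n,2^j)\quad(j\ge0).$$
Then $v$ is a weight, since $w_{k+l}e^{\varepsilon|n+m-k-l|}\le w_ke^{\varepsilon|n-k|}\cdot w_le^{\varepsilon|m-l|}$. Hence each $v^{(j)}$ is a weight. Taking $k=n$ shows $v\le w$, and taking $k=0$ shows $v_n\le2$ for $|n|<N$.

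We claim that $\|q\|_{v^{(j)}}\le A$ for all $j$. This holds for $j=0$, since $v^{(0)}=1$. Suppose it holds for $j$. As $v^{(j+1)}\le2v^{(j)}$, we have $\|q\|_{v^{(j+1)}}\le2A\le N/4$. So Lemma 2 applies to $v^{(j+1)}$ and gives
$$v_n^{(j+1)}|q_n|\le w_n|p_n|+\frac{8A^2}{|n|}\qquad(|n|\ge N).$$
The modes $|n|<N$ contribute at most $2\|q\|$ to the norm. Hence $\|q\|_{v^{(j+1)}}\le2\|q\|+1=A$, which proves the claim. By monotone convergence, $\|q\|_v\le A$.

If $\chi(w)=0$, then $w_l\le Ce^{\varepsilon|l|}$ for some $C$ and all $l$. Thus $w_n\le w_kw_{n-k}\le Cw_ke^{\varepsilon|n-k|}$ for all $k$. So $w\le Cv$, and $q\in\mathcal H^w$.

If $\chi=\chi(w)>0$, then $w_k\ge e^{\chi|k|}$, so $v_n\ge e^{\min(\chi,\varepsilon)|n|}$. Thus $q_n$ decays exponentially. $\square$

**This already proves (b) for real $q$.** In that case $K$ is self-adjoint with spectrum $\{0,\pm\gamma_n/2\}$. So (4) gives $\sigma_n\le2\|K\|=\gamma_n$, and Lemma 3 applies.

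For the rest of the Theorem we must compare $\sigma_n$ with $\gamma_n$ and $\delta_n$. Weights play no further role.

## 4. The gap lengths

Fix $n$ as in Lemma 1, and put
$$f=Pe_{-n},\qquad g=Pe_n,\qquad \eta=\frac{4\|q\|}{7n}\le\frac17.$$
For $y\in\operatorname{ran}P$, the symmetry of $P$ gives $(y,f)=(y,e_{-n})$ and $(y,g)=(y,e_n)$. So Lemma 1 with $w=1$ yields
$$|(f,f)|,\quad|(g,g)|,\quad|(f,g)-1|\ \le\ \eta. \tag{6}$$
The Gram determinant is therefore nonzero, and $f,g$ is a basis of $\operatorname{ran}P$. On this space $K$ has eigenvalues $\pm\gamma_n/2$. Hence there are $a,b,c\in\mathbb C$ with
$$Kf=af+bg,\qquad Kg=cf-ag,\qquad\gamma_n^2=4(a^2+bc). \tag{7}$$
Put $s=|b|+|c|$.

**Lemma 4.** *We have $|a|\le\frac7{12}\eta s$, $\ \frac56s\le\sigma_n\le\frac76s$, and $|\gamma_n|\le\frac32\sigma_n$.*

*Proof.* The symmetry $(Kf,g)=(f,Kg)$ reads $2a(f,g)=c(f,f)-b(g,g)$. By (6), $|a|\le\frac7{12}\eta s\le s/12$. Next,
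$$p_n=(Kf,f)=a(f,f)+b(f,g),\qquad p_{-n}=(Kg,g)=c(f,g)-a(g,g).$$
Thus $|p_n-b|+|p_{-n}-c|\le\eta(2|a|+s)\le s/6$, which gives the bounds on $\sigma_n$. Finally, $|\gamma_n|\le2|a|+2\sqrt{|bc|}\le\frac76s\le\frac75\sigma_n$. $\square$

## 5. The alternate gap lengths

To use (A1), we need a nearby potential with two independent eigenfunctions at $\tau_n$. We obtain it by rescaling $f$ and $g$ so that their Wronskian $W=fg'-f'g$ becomes constant.

Every $y\in\operatorname{ran}P$ satisfies $y''=(q-\tau_n)y-Ky$. So (7) gives
$$W'=bg^2+2afg-cf^2,\qquad\tfrac12W''=bgg'+a(fg)'-cff'. \tag{8}$$
In particular $W\in H^3$. By Lemma 1, $W$ is 1-periodic.

**Lemma 5.** *Suppose $W$ has a nowhere vanishing, continuous, 1-periodic square root. Then $W^{-1/2}f$ and $W^{-1/2}g$ are independent eigenfunctions, both with eigenvalue $\tau_n$, for the potential*
$$q^\circ=q-\frac{W''}{W}+\frac34\Bigl(\frac{W'}{W}\Bigr)^2 .$$

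*Proof.* By (7) and (8),
$$W\,Kf+W'f'=(fg'-f'g)(af+bg)+(bg^2+2afg-cf^2)f'=\tfrac12W''f,$$
and in the same way $W\,Kg+W'g'=\frac12W''g$. So for $y=f$ and $y=g$,
$$y''-\frac{W'}Wy'=\Bigl(q-\tau_n-\frac{W''}{2W}\Bigr)y .$$
Therefore
$$(W^{-1/2}y)''=W^{-1/2}\Bigl[y''-\frac{W'}Wy'+\Bigl(\frac34\Bigl(\frac{W'}{W}\Bigr)^2-\frac{W''}{2W}\Bigr)y\Bigr]=(q^\circ-\tau_n)W^{-1/2}y.\qquad\square$$

**Lemma 6.** *For all large $n$, we have $|\delta_n|\le\sigma_n\le4(|\gamma_n|+|\delta_n|)$.*

*Proof.* Implied constants depend only on a bound for $\|q\|$ and on the family $(\delta_n)$. We write $O_2$ and $O_\infty$ for bounds in $L^2$ and $L^\infty$. Lemmas 2 and 4 give $s=O(1)$ and $a=O(s/n)$.

By Lemma 1, $h=g-e_n$ is $O_\infty(1/n)$. Moreover,
$$h''=(q+\pi^2n^2-\tau_n)g-Kg-\pi^2n^2h=O_2(n),$$
so $\|h'\|^2\le\|h\|\,\|h''\|=O(1)$. The same argument applies to $f$. Thus
$$\begin{aligned}f&=e_{-n}+O_\infty(1/n),&\qquad f'&=-i\pi ne_{-n}+O_2(1),\\ g&=e_n+O_\infty(1/n),& g'&=i\pi ne_n+O_2(1).\end{aligned}$$
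Inserting these into the definition of $W$ and into (8) gives
$$W=2\pi in+O_2(1),\qquad W'=O_\infty(s),\qquad W''=2\pi in\,(be_{2n}+ce_{-2n})+O_2(s).$$
The first two estimates imply $W=2\pi in+O_\infty(1)$. So Lemma 5 applies for large $n$, and
$$q-q^\circ=be_{2n}+ce_{-2n}+O_2(s/n).$$

In particular $\|q^\circ\|=O(1)$. For large $n$, Lemma 1 applied to $q^\circ$ identifies its eigenvalue $\tau_n$ with $\lambda_n^\pm(q^\circ)$. Hence $\delta_n(q^\circ)=0$ by (A1). Integrating (A2) along the segment from $q^\circ$ to $q$ gives
$$2\delta_n(q)=\bar\zeta b+\zeta c+O(s/n),\qquad\zeta=e^{2\pi in\xi_n}. \tag{9}$$
So $|\delta_n|\le\frac56s\le\sigma_n$ for large $n$.

For the other inequality, use the parallelogram law, the identity $(\bar\zeta b-\zeta c)^2=(\bar\zeta b+\zeta c)^2-4bc$, and then (7) and (9):
$$s^2\le|\bar\zeta b+\zeta c|^2+|\bar\zeta b-\zeta c|^2\le2|\bar\zeta b+\zeta c|^2+4|bc|\le8|\delta_n|^2+|\gamma_n|^2+O(s^2/n).$$
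Hence $s\le3(|\gamma_n|+|\delta_n|)$ for large $n$. Since $\sigma_n\le\frac76s$, the lemma follows. $\square$

**Proof of the Theorem.** Part (a) follows from (5), because $|\gamma_n|\le\frac32\sigma_n$ for all $n\ge4\|q\|$ and $|\delta_n|\le\sigma_n$ for large $n$. Part (b) follows from Lemma 3, because $\sigma_n\le4(|\gamma_n|+|\delta_n|)$ for large $n$, and $\sigma_n\le\gamma_n$ when $q$ is real. $\blacksquare$

## 6. Complements

These are not needed for the Theorem.

**The condition $\chi(w)=0$ is necessary.** As noted in [P], finite gap potentials with poles are the obstruction. Let $\wp$ be the Weierstrass function with periods $1$ and $2i\beta$, where $\beta>0$. The Lamé potential $q(x)=2\wp(x+i\beta)$ is real and has exactly one open gap [MW, Ch. 7]. So $\gamma_n=\delta_n=0$ for large $n$. It has a pole at $-i\beta$, whereas elements of $\mathcal H^w$ are holomorphic in $|\operatorname{Im}x|<\chi(w)/2\pi$. Thus $q\notin\mathcal H^w$ if $2\pi\beta<\chi(w)$.

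**Finite gap potentials are dense in $\mathcal H^w$** ([P, Theorem 2]). Let $q\in\mathcal H^w$ and $A=\|q\|_w+1$, and take $N\ge16A^4$. Consider
$$\mathcal C=\bigl\{r:\ r_n=q_n\text{ for }|n|<N,\quad w_n|r_n|\le2A^2/|n|\text{ for }|n|\ge N\bigr\}.$$
This set is compact and convex in $\mathcal H^w$, and convergence in it is coordinatewise convergence. Its elements satisfy $\|T_Nr\|_w\le4A^2/\sqrt N\le1$, so $\|r\|_w\le A\le N/4$.

By Lemma 2, the map $r\mapsto r-\sum_{|n|\ge N}p_n(r)e_{2n}$ sends $\mathcal C$ into itself. It is continuous, because (2) shows that $P$, $LP$ and $\tau_n=\frac12\operatorname{tr}LP$ depend continuously on the potential. By Schauder's theorem it has a fixed point $r$. Then $\sigma_n(r)=0$, and hence $\gamma_n(r)=0$, for all $n\ge N$. Finally, $\|r-q\|_w\le\|T_Nq\|_w+4A^2/\sqrt N$, which tends to 0 as $N\to\infty$.

**Superexponential decay** ([P, Theorem 6], by the same deduction as there). Lemmas 2 and 4 give $w_n|\gamma_n|\le4\|q\|_w$ for $n\ge4\|q\|_w$. Let $\omega\ge1$ be an even sequence with $(\log\omega_m)/m\to\infty$, and suppose $0<4\|q\|_\omega\le n$. Put
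$$\tilde n=\frac n{4\|q\|_\omega},\qquad\psi=\min_{m\ge1}\frac{\log(\tilde n\,\omega_m)}m .$$
The weight $w_m=e^{\psi|m|}$ satisfies $w\le\tilde n\,\omega$, so $4\|q\|_w\le n$. Therefore $|\gamma_n|\le ne^{-n\psi}$.

## References

- [DM1] P. Djakov, B. Mityagin, Smoothness of Schrödinger operator potential in the case of Gevrey type asymptotics of the gaps, *J. Funct. Anal.* 195 (2002), 89–128.
- [DM2] P. Djakov, B. Mityagin, Spectral triangles of Schrödinger operators with complex potentials, *Selecta Math.* 9 (2003), 495–528.
- [DM3] P. Djakov, B. Mityagin, Instability zones of periodic 1-dimensional Schrödinger and Dirac operators, *Russian Math. Surveys* 61 (2006), 663–766.
- [DM4] P. Djakov, B. Mityagin, Spectral gaps of Schrödinger operators with periodic singular potentials, *Dyn. Partial Differ. Equ.* 6 (2009), 95–165.
- [DM5] P. Djakov, B. Mityagin, Asymptotic formulas for spectral gaps and deviations of Hill and 1D Dirac operators, arXiv:1309.1751.
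- [H] H. Hochstadt, Estimates on the stability intervals for Hill's equation, *Proc. Amer. Math. Soc.* 14 (1963), 930–932.
- [K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, §§I.4.6 and III.6.
- [KM] T. Kappeler, B. Mityagin, Estimates for periodic and Dirichlet eigenvalues of the Schrödinger operator, *SIAM J. Math. Anal.* 33 (2001), 113–152.
- [MM] V. Mikhailets, V. Molyboga, Smoothness of Hill's potential and lengths of spectral gaps, arXiv:1003.5000.
- [MO] V. A. Marchenko, I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, *Math. USSR Sbornik* 26 (1975), 493–554.
- [MW] W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.
- [P] J. Pöschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, *Math. Ann.* 349 (2011), 433–458. Theorem numbers refer to arXiv:0908.0491.
- [ST] J.-J. Sansuc, V. Tkachenko, Spectral properties of non-selfadjoint Hill's operators with smooth potentials, in *Algebraic and Geometric Methods in Mathematical Physics*, Kluwer, 1996, 371–385.
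- [T] E. Trubowitz, The inverse problem for periodic potentials, *Comm. Pure Appl. Math.* 30 (1977), 321–337.
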